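# Stochastic $k$-Server: How Much Does Rounding Cost?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Randomized $k$-server algorithms are usually obtained by rounding a fractional algorithm online. On a general $n$-point metric the known rounding loses a factor $O(\log n)$. We show that every fractional $k$-server algorithm on every finite metric can be rounded online with loss $O(\log k)$. The rounding runs in polynomial time and has no additive term.

As a consequence we obtain an $O(\log k)$-approximation of the optimal online algorithm for the stochastic $k$-server and Uber problems with correlated requests. No comparison with the offline optimum can give such a factor, since the competitive ratio can be $\Omega(\log^2 k)$.

The proof has two ingredients. First, a random hierarchical partition of $N$ moving points can be maintained at $O(\log N)$ times the cost of their movement, which is optimal. Second, with half an extra server, every fractional algorithm can be simulated by $\mathrm{poly}(k)$ moving points at constant loss.

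## 1 Introduction

In the $k$-server problem of Manasse, McGeoch, and Sleator [13], requests arrive one at a time in a metric space. Each must be visited by one of $k$ servers, and the cost is the total distance traveled. The comparison with the offline optimum is now well understood. Recent preprints show that the deterministic competitive ratio is $k$ [8] and that the randomized ratio is $O(\log^2 k)$ [14]. The latter matches the lower bound of Bubeck, Coester, and Rabani [3].

When the distribution of the requests is known, the natural benchmark is the best *online* algorithm. Dehghani, Ehsani, Hajiaghayi, Liaghat, and Seddighin [10] approximate this benchmark in two steps. A linear program produces a *fractional* algorithm, which may split its servers, and this algorithm is then rounded online. The first step loses only a constant. The second loses nothing on the line, but it loses $O(\log n)$ on a general $n$-point metric.

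Rounding is therefore the bottleneck, and the same step is used throughout the study of randomized $k$-server algorithms. In this paper we remove its dependence on the metric.

### 1.1 The Stochastic Model

The input consists of independent *blocks*, which one may think of as days. For each block we are given a list of request sequences of equal length, together with their probabilities. Requests within a block may thus be arbitrarily correlated. A single block is the correlated model of [10], and blocks of length one give their independent model. The initial configuration may be prescribed or chosen by the algorithm.

An online algorithm is an *$\alpha$-approximation* if its expected cost is at most $\alpha$ times that of the best online algorithm. In the *Uber problem* [10], a request is a source and a destination. A server must visit both in order, and all travel is charged.

### 1.2 Our Results

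Our main result makes no stochastic assumption.

**Theorem 1.1.** *Every fractional online $k$-server algorithm $\mathrm{ALG}_f$ on a finite metric can be turned into a randomized integral online algorithm $\mathrm{ALG}$ such that, for every request sequence $\sigma$,*
$$\mathbb E\,|\mathrm{ALG}(\sigma)|\le O(\log(k+1))\cdot|\mathrm{ALG}_f(\sigma)|.$$
*The transformation takes polynomial time. If $\mathrm{ALG}_f$ starts in an integral configuration, then $\mathrm{ALG}$ starts in the same one.*

**Theorem 1.2.** *In the model of Section 1.1, the stochastic $k$-server problem and the stochastic Uber problem have randomized polynomial-time $O(\log(k+1))$-approximation algorithms on every finite metric.*

We derive these from two structural results. For the first, consider $N$ *particles* in a metric whose nonzero distances exceed $1$ and whose diameter is at most $2^{h+1}$. In each step one particle moves. The moves are fixed in advance and revealed online, and $\Lambda$ denotes their total length.

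**Theorem 1.3.** *A randomized polynomial-time online algorithm gives every particle a label at each level $j=0,\dots,h$ so that the following hold.*

1. *Particles at the same point have the same labels.*
2. *If two particles (possibly equal) carry the same level-$j$ label, each at time $t-1$ or $t$, then their positions at those times are within distance $2^j$.*
3. *If a change of one particle's level-$j$ label costs $2^j$, then the expected total cost is $O(\log(N+1))\,\Lambda$.*

This bound is tight. Place $N-1$ stationary particles at spacing $2$ on a line, and let the last particle visit them in order. In every stretch longer than $2^j$, either the visitor or the first particle it met there changes its level-$j$ label. So $\Omega(\log N)$ levels each cost $\Omega(\Lambda)$.

The second result lets us take $N$ polynomial in $k$. Let $\mu_0,\mu_1,\dots$ be the configurations of a fractional algorithm. An *$(N,M)$-cover* of it is a set of $N$ particles, moved online, such that at every time $t$ each point $v$ holds at least $M\lfloor\mu_t(v)\rfloor$ particles. The cost of the cover is $\Lambda/M$.

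**Theorem 1.4.** *Every fractional algorithm has a randomized polynomial-time $(N,M)$-cover with $N=O(k^6)$ and $k\le N/M\le k+\frac12$, whose expected cost is $O(1)$ times the fractional cost.*

We do not settle whether Theorem 1.1 holds with constant loss. The tightness of Theorem 1.3 limits only our method.

### 1.3 Further Related Work

Online rounding goes back to Blum, Burch, and Kalai [2] for paging. It is lossless on the line [16, 10]. Bansal, Buchbinder, Mądry, and Naor [1] obtain constant loss on hierarchically separated trees, and the embedding of [11] then gives $O(\log n)$ in general. Coester and Cosson [6] survey these cases and introduce fractional algorithms of bounded granularity, which our covers resemble.

One can also ignore the fractional algorithm and run the $O(\log^2 k)$-competitive algorithm of [14]. Its polynomial-time version [15] has an additive term that need not be polynomially bounded. Theorem 1.1 improves on both $O(\log n)$ and $O(\log^2k)$.

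Embeddings that change over time appear in [4, 12, 7, 14]; the main claim of [12] was later withdrawn. The work closest to Theorem 1.3 is [14]. It proves an $O(\log k)$ estimate for changing partitions driven by the posterior of a hidden offline optimum, and its final bound multiplies this by a second logarithm.

We borrow several ideas:

- random priorities and radii, and the telescoping of ball-mass ratios, from [5, 11];
- the protection of concentrated mass from [12, 14], and trees of label strings from [14];
- the rebalancing argument of Section 5 from [1].

To our knowledge, the logarithmic potential of Section 3.1 and the reduction of Section 4.2 are new in this setting.

Coester and Tudose [9] ask for a polynomial-time constant approximation under Markov requests. Our results do not answer that question.

## 2 Preliminaries

The metric $(X,d)$ has $n$ points and is scaled as in Theorem 1.3. We write $B(x,r)$ for the closed ball.

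A *fractional configuration* is a nonnegative measure on $X$ of mass $k$, and $W(\mu,\nu)$ is the cheapest cost of transporting $\mu$ to $\nu$. A fractional online algorithm answers request $r_t$ with a configuration $\mu_t$ satisfying $\mu_t(r_t)\ge1$. It pays $F=\sum_tW(\mu_{t-1},\mu_t)$. If it is randomized, we condition on its random choices.

Requests do not depend on our own random choices. Running times are polynomial in the size of the input seen so far. Our random reals are used only in comparisons, so their bits can be drawn on demand.

Given labels as in Theorem 1.3, a *level-$j$ cluster* is a maximal set of particles that agree at levels $j,\dots,h$. The clusters form a tree whose root, at level $h+1$, contains all particles. A level-$j$ cluster has diameter at most $2^j$. The level-$0$ clusters correspond exactly to the occupied points.

## 3 Structural Characterization

This section proves Theorem 1.3. Each level is maintained separately. Until the final summation we fix a level $j$, measure distances in units of $u=2^{j-11}$, and count label changes. Put $\rho=300$, and draw a radius $R$ uniformly from $[\rho,2\rho]$ once and for all.

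There are two difficulties. If the particles themselves serve as cluster centers, one small move can relabel almost everybody. Section 3.1 handles this by leaving useful centers behind. Also, a group traveling together must not pay at every level, because the number of levels is unbounded. Section 3.2 lets such a group carry its label along.

### 3.1 A Pool of Centers

A *center* is a stationary point with a unique name and an independent uniform priority. Let $a$ be the multiset of centers.

Some particles are *participants*. Each participant owns one center within distance $2$ of it, and $o\le a$ is the multiset of owned centers. Some participants are *clients*. The *pool label* of a client at $x$ is the name of the highest-priority center in $B(x,R)$.

For a multiset $b\ge o$, define
$$L_x(b)=\mathbb E_R\ln b(B(x,R)),\qquad L(b)=\sum_xL_x(b),\qquad I_b(c)=\sum_x\mathbb E_R\frac{\mathbf 1[d(x,c)\le R]}{b(B(x,R))},$$
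where the sums run over the positions of the clients. We call $I_b(c)$ the *influence* of $c$. Comparing term by term gives
$$L(b+c)-L(b)\ge I_{b+c}(c)\ge\tfrac12I_b(c),\qquad L(b)-L(b-c)\le2I_b(c).\tag{1}$$
The last inequality is for an unowned center $c$. It holds because any client's ball containing $c$ also contains that client's own center.

The pool supports creating an owned center, disowning a center, turning client status on or off, and moving a client. Participants that are not clients move for free. After every operation we *clean* the pool: while some unowned center has influence below $2$, we delete it. None of these actions will depend on $R$ or on the priorities.

Let $\mathrm{in}(x)$ and $\mathrm{out}(x)$ count the participants within distance $\rho/4$ and $6\rho$ of $x$. Put $\lambda(x)=\ln(\mathrm{out}(x)/\mathrm{in}(x))$.

**Lemma 3.1.** *Suppose that $\mathrm{in}(x)\ge1$ and that every unowned center of $b\ge o$ has influence at least $2$. Then*
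$$\ln\frac{b(B(x,3\rho))}{b(B(x,\rho/2))}\le2\lambda(x).$$

**Proof.** The denominator is at least $\mathrm{in}(x)$. Every client in $B(x,\rho/4)$ has at least $\mathrm{in}(x)$ centers in its ball. Together these clients contribute at most $1$ to any influence.

Each unowned center in $B(x,3\rho)$ therefore receives at least $1$ from the other clients in $B(x,5\rho)$. There are at most $\mathrm{out}(x)-\mathrm{in}(x)$ of these, and each contributes $1$ in total over all centers. Adding the owned centers, the numerator is at most $2\,\mathrm{out}(x)-\mathrm{in}(x)\le\mathrm{out}(x)^2/\mathrm{in}(x)$. ∎

Our potential is the profit available if centers can be bought for $30$ and sold for $6$. With $\psi(t)=\max(6t,30t)$, let
$$D(a,b)=\sum_{c\in X}\psi\big(b(c)-a(c)\big),\qquad \Phi=\max_{b\ge o}\big[L(b)-L(a)-D(a,b)\big]\ge0.$$
The maximum exists because $L$ grows logarithmically and $D$ linearly. Since $\psi$ is subadditive, $D$ satisfies the triangle inequality.

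The *amortized cost* of an operation is the expected number of pool labels it changes plus the increase of $\Phi$.

**Lemma 3.2.** *The pool can be initialized in polynomial time with $\Phi=0$. Including cleaning, the amortized cost is*

1. *$O(1)$ for creating or disowning a center;*
2. *$O(\lambda(x))$ for changing the client status of a participant at $x$;*
3. *$O(\delta\lambda(x))$ for moving a client from $x$ by a distance $\delta\le1$.*

**Proof.** *Initialization.* Start from $a=o$. Repeatedly add a center at a point of influence above $30$, or delete an unowned center of influence below $6$. By (1), each step increases $L(a)-13|a|$ by at least $1$. This quantity stays between $-13N$ and $N\ln N$, so the process stops in polynomial time. At that point, concavity gives
$$L(b)-L(a)\le\sum_cI_a(c)\big(b(c)-a(c)\big)\le D(a,b)$$
for every $b\ge o$. Thus $\Phi=0$.

*Centers.* By the triangle inequality, replacing $a$ by $a'$ raises $\Phi$ by at most $L(a)-L(a')+D(a,a')$. Enlarging $o$ cannot raise it.

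Creating $c$ changes $I_{a+c}(c)$ labels in expectation, so by (1) its amortized cost is at most $30$. A deletion during cleaning has amortized cost at most $I_a(c)+2I_a(c)-6<0$. Disowning $c$ changes no label. It raises $\Phi$ by at most $30$, because whenever $b$ is feasible afterwards, $b+c$ was feasible before.

*Clients.* Let $b$ attain the maximum in $\Phi$ after the operation. Removing an unowned center from $b$ lowers $D(a,b)$ by at least $6$, so it must lower $L(b)$ by at least $6$. By (1), that center has influence at least $3$. Hence Lemma 3.1 applies to both $a$ and $b$.

A change of status at $x$ raises $\Phi$ by at most $|L_x(b)-L_x(a)|\le2\lambda(x)$.

For a move from $x$ to $y$ and for $w\in\{a,b\}$,
$$|L_y(w)-L_x(w)|\le\frac1\rho\int_\rho^{2\rho}\ln\frac{w(B(x,r+\delta))}{w(B(x,r-\delta))}\,dr\le\frac{2\delta}\rho\cdot2\lambda(x).$$
The increase of $\Phi$ is at most the sum of these two bounds. The client's label changes only if the top center of $B(x,R+\delta)$ lies outside $B(x,R-\delta)$. Since $1-1/t\le\ln t$, the same integral with $w=a$ bounds this probability. ∎

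### 3.2 Beacons

**Shadows.** Draw $\theta$ uniformly from $[0,1)$. Each particle has a *shadow*, initially at its own position. When a move takes the particle's total travel to or past a new number of the form $(\theta+i)/2$ with $i\ge1$, its shadow jumps to its new position. We call this an *event*.

A shadow is always within distance $1$ of its particle. A move of length $\delta$ causes an event with probability at most $2\delta$. No event occurs while the total movement is below $\frac12$.

**Planting.** Put $A=10^4$. The location $z$ of a shadow is *dominant* if at least $99\%$ of the shadows in $B(z,A)$ lie in $B(z,3)$. Two dominant points within distance $A-3$ of each other are within distance $6$, since their balls of radius $3$ must intersect.

The level becomes *mature* after the move that brings the total movement to at least $N$. From then on we apply the following rule after every move.

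> While some dominant point $z$ has no *beacon* within distance $10$, plant a beacon at $z$ and remove all other beacons within distance $5000$. If a removed beacon lies within distance $60$ of $z$, the new beacon inherits its name. Otherwise it gets a fresh name.

Beacons are always more than $5000$ apart. By the observation on dominant points, a planting never uncovers a dominant point, and it never removes a beacon planted in the same step. So the loop ends after at most $N$ plantings.

**Labels.** A particle is *sheltered* if its shadow is within distance $30$ of a beacon. The unsheltered particles are the participants, and each owns a center at its shadow. The clients are the particles whose shadows are farther than $33$ from every beacon.

A particle within distance $R$ of a beacon is labeled with that beacon's name. Every other particle is a client and takes its pool label.

Labels depend only on position, which gives property 1 of Theorem 1.3. Centers never move, and a beacon's name moves by at most $60$ in one step. Since $4\rho+60\le2^{11}$, property 2 holds as well.

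**Two kinds of events.** At a mature level, call an event *calm* if the shadow jumps by at most $2$ from a dominant point. Call it *rough* otherwise.

A calm event starts within distance $10$ of a beacon, to which we *attribute* it, and ends within distance $12$ of that beacon. If it starts at $s$, its *weight* is the fraction of the shadows in $B(s,A)$ that lie outside $B(s,3)$ just before the event.

Once the level is mature, we add to the potential a large constant $K$ for each unsheltered particle.

**Lemma 3.3.** *The amortized cost of all plantings can be paid by charging $O(1)$ to each rough event and $O(\text{its weight})$ to each calm event.*

**Proof.** Consider a planting at $z$. Call the $m$ particles with shadows in $B(z,3)$ the *core*. At most $0.02m$ other shadows lie in $B(z,A)$. Call $z$ and the removed beacons *involved*.

Let $Q$ be the set of particles that have shadows within distance $1900$ of an involved beacon and are not sheltered both before and after the planting. Then $|Q|\le2m$.

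*The cost in terms of $Q$.* A particle sheltered both before and after keeps its label, by inheritance if its beacon is replaced. So outside $Q$, labels change only through the pool.

We update the pool by first adding the new participants, then changing client statuses, and finally dropping the newly sheltered participants. Group the status changes by an involved beacon within distance $33$ of the shadow. Suppose a group has size $s$, and $q$ members of $Q$ have shadows within distance $1900$ of its beacon. Each member of the group has $\mathrm{in}\ge s$ and $\mathrm{out}\le q$. By Lemma 3.2 the group costs $O(s\ln(q/s))=O(q)$.

The numbers $q$ sum to at most $2|Q|$, because the removed beacons are far apart. Hence, apart from the terms $K$, the amortized cost is at most $C|Q|$ for an absolute constant $C$. We set $K=3C$.

*Fresh names.* If the name is fresh, the whole core was unsheltered and becomes sheltered. At most $0.02m$ particles lose shelter. The amortized cost is at most $2Cm-0.98Km\le0$.

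*Inherited names.* Suppose the name is inherited from $z_0$. The *zone* of a beacon is the ball of radius $2000$ around it. Coexisting beacons have disjoint zones, and only rough events enter or leave a zone.

For each removed beacon, count the rough events during its lifetime that have an endpoint in its zone. Let $T$ be the sum of these counts. Let $P$ be the total weight of the calm events attributed to $z_0$. Over all plantings, a rough event is counted at most twice and a calm event at most once. It therefore suffices to prove
$$|Q|\le20(T+P).\tag{2}$$

This is immediate if $T\ge0.1m$, so assume $T<0.1m$. Then the zone of $z_0$ held between $0.9m$ and $1.12m$ shadows throughout the lifetime of $z_0$. The zone of any other removed beacon $z'$ held at most $0.12m$ shadows throughout the lifetime of $z'$.

Consequently, while $z'$ and $z_0$ coexisted, no point within distance $10$ of $z'$ was dominant, because its ball of radius $A$ contains the zone of $z_0$. So $z'$ is older than $z_0$, and no calm event touched its zone during the lifetime of $z_0$.

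When $z_0$ was planted it was dominant. Since $d(z_0,z)>10$, at most $0.02m$ shadows were then in $B(z,3)$. At least $0.98m$ events have since ended in that ball, and at least $0.88m$ of them are calm and attributed to $z_0$. Each of these started at a dominant point $s$ with at most $1.12m$ shadows in $B(s,3)$, and hence at most $1.2m$ in $B(s,A)$.

Let $Q'$ consist of the particles whose shadows lie in the zone of a removed beacon but outside $B(z_0,13)$. If such a particle had an event during the lifetime of $z_0$, its last event was rough and is counted in $T$. Otherwise it contributed at least $1/(1.2m)$ to the weight of each of the calm events just described, and so at least $\frac12$ to $P$. Therefore $|Q'|\le T+2P$.

If $d(z_0,z)\le16$, every particle with its shadow in $B(z_0,13)$ is sheltered before and after. Since $B(z,1900)$ lies in the zone of $z_0$, we get $Q\subseteq Q'$. If $d(z_0,z)>16$, the core is contained in $Q'$, so $|Q|\le2|Q'|$. Both cases give (2). ∎

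### 3.3 Summing over the Levels

**Proof of Theorem 1.3.** Consider a move of length $\delta$ from $x$. Let $n(r)$ be the number of particles in $B(x,r)$ before the move, and put
$$g=\ln\frac{n(A+2)}{n(1)}.$$
This quantity does not depend on any of our random choices.

We process the move as follows. If $\delta\le1$ and the particle is a client, we perform a client move. If an event occurs, the particle gives up its client status (before moving, when $\delta>1$) and its center. It then takes the status prescribed by its new shadow. We now bound the expected amortized cost, including the charges of Lemma 3.3.

*Long moves, $\delta>1$.* There are $O(1)$ pool operations, each with $\lambda\le\ln N$. The cost is $O(\log(N+1))$.

*Short moves, $\delta\le1$.* The $n(1)$ particles near $x$ have shadows within distance $3$ of both the old and the new shadow of the mover. So whenever the mover is a client, they are all participants. Every client operation on the mover thus has $\lambda\le g$. There are three costs:

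- the client move costs $O(\delta g)$;
- the particle enters or leaves a beacon's ball of radius $R$ with probability $O(\delta)$;
- an event occurs with probability at most $2\delta$ and costs $O(1+g)$.

The total is $O(\delta g+\delta)$. This is $O(\delta g)$ when $g>0.01$.

Suppose instead that $g\le0.01$ and the level is mature. Let $s$ be the old shadow. At least $n(1)$ shadows lie in $B(s,3)$ and at most $n(A+2)$ lie in $B(s,A)$, so $s$ is dominant. The particle is therefore sheltered before and after the move and keeps its label. An event, if one occurs, is calm and has weight at most $1-e^{-g}\le g$. Again the cost is $O(\delta g)$.

At an immature level there are no beacons. The extra $O(\delta)$ arises there only if the total movement has reached $\frac12$.

Now return to the original units. A label change at the level with unit $u$ costs $2^{11}u$.

- The levels with $u<\delta$ contribute $\sum_{u<\delta}O(u\log(N+1))=O(\delta\log(N+1))$.
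- The terms $O(\delta g)$ telescope. Since $A+2\le2^{14}$, the values of $g$ over all levels sum to at most $14\ln N$.
- Let $\Lambda'$ be the total movement including the present move. The extra $O(\delta)$ arises only when $\Lambda'/(N+1)<u\le2\Lambda'$, which holds for $O(\log(N+1))$ levels.

Finally, a level that matures adds $O(Nu)$ to the weighted potential. Only levels with $Nu\le\Lambda$ mature, so these additions sum to $O(\Lambda)$. All potentials start at zero and stay nonnegative, which proves property 3.

For the running time, the influences of all centers sum to at most $N$, so a clean pool has $O(N)$ centers. Influences are computed from sorted distances, and $\Phi$ is never evaluated. ∎

## 4 Fractional Solutions

### 4.1 Linear Program

We combine the scenario tree of [10] with their idea of forgetting the past at a loss of $3$.

**Lemma 4.1.** *In the model of Section 1.1, one can compute in polynomial time a fractional online algorithm with expected cost at most $3\,\mathrm{OPT}$, where $\mathrm{OPT}$ is the optimal online cost.*

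**Proof.** Store the sequences of each block in a trie, and let $p_w$ be the probability of the prefix $w$. Introduce a fractional configuration $\mu_w$ for every node. Unless $w$ is a root, require mass at least $1$ at its last request.

Let $\nu_i$ be the configuration at the root of block $i$, with $\nu_1$ fixed if the start is prescribed. We minimize
$$\sum_{w\text{ not a root}}p_w\,W(\mu_{\mathrm{parent}(w)},\mu_w)+\sum_i\ \sum_{w\text{ a leaf of block }i}p_w\,W(\mu_w,\nu_{i+1}),$$
where $i$ ranges over all blocks but the last. With flow variables this is a linear program of polynomial size. Each solution defines a fractional online algorithm whose expected cost is at most its value.

Take $\mu_w$ to be the expected configuration of the optimal algorithm after $w$, given that the block begins with $w$. Since blocks are independent, the expected configuration just before the last request of $w$ is $\mu_{\mathrm{parent}(w)}$. By convexity of $W$, the first sum is at most $\mathrm{OPT}$.

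For the second sum, use $W(\mu_w,\nu_{i+1})\le W(\mu_w,\nu_i)+W(\nu_i,\nu_{i+1})$. By convexity again, each term on the right averages to at most the optimal algorithm's expected cost in block $i$. ∎

### 4.2 Few Particles Suffice

We start from a cover whose size depends on $n$, and then shrink it repeatedly.

**Lemma 4.2.** *A fractional algorithm of cost $F$ has an $(N,M)$-cover of cost at most $F$ with $M=8n^2$ and $k\le N/M\le k+\frac14$.*

**Proof.** Let $G_t(v,v')$ be the total mass sent from $v$ to $v'$ up to time $t$. At time $t$ we keep
$$\lceil M\mu_0(v)\rceil+n+\sum_{v'}\Big(\lfloor MG_t(v',v)\rfloor-\lfloor MG_t(v,v')\rfloor\Big)\ \ge\ M\mu_t(v)$$
particles at $v$. Their total number is constant and lies between $kM$ and $kM+2n^2$. The increments of the rounded flows transport each placement to the next, at total cost at most $MF$. ∎

A random sample of the particles is almost always a cover, but over a long request sequence it will sometimes fail. The labels allow us to repair each failure locally.

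**Lemma 4.3.** *Given an $(N,M)$-cover with $N\ge\max(M,2)$ and a number $0<\eta\le1$, put*
$$M'=\lceil20\eta^{-2}\ln N\rceil,\qquad N'=\lceil(1+\eta)M'N/M\rceil.$$
*There is a randomized $(N',M')$-cover whose expected cost is larger by a factor of at most $(1+2\eta)(1+O(1/N))$. Moreover, $N/M\le N'/M'\le(1+2\eta)N/M$.*

**Proof.** The last claim follows from $1/M'\le\eta$. Condition on the given cover, perform its moves one at a time, and label its particles using Theorem 1.3. Independently, sample $N'$ of its particles uniformly with replacement, once and for all.

For a cluster $Y$, let $s(Y)$ be its number of samples, and let $\mathrm{dem}(Y)=M'\lfloor|Y|/M\rfloor$ be its *demand*. The demand of a cluster is at least the total demand of its children. The demand of the root is at most $N'$.

Assign integer *quotas* from the top down, giving $N'$ to the root. To divide the quota of a cluster, start each child $Y$ at $\max(s(Y),\mathrm{dem}(Y))$. Then raise or lower these values, in a fixed order of labels and never below the demand, until they have the correct sum.

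The new cover places at each occupied point as many particles as its level-$0$ quota, and it moves by minimum-cost matchings. It is a valid cover because quotas are at least demands.

Call a time *good* if $s(Y)\ge\mathrm{dem}(Y)$ for every cluster. At a good time all quotas equal the sample counts. We have $\mathbb E\,s(Y)\ge(1+\eta)\,\mathrm{dem}(Y)$, and the clusters form at most $2N$ distinct sets. By the Chernoff bound, conditional on the labels, a given time is bad with probability at most
$$2Ne^{-\eta^2M'/4}\le2N^{-4}.$$

A step between two good times costs at most the movement of the samples. These steps cost at most $(N'/N)\Lambda$ in expectation.

For any other step, let $j$ be the highest level at which a label changes. Clusters and quotas above level $j$ are unchanged. By property 2, rearranging within the level-$(j+1)$ clusters costs at most $N'2^{j+1}$. This is at most $2N'$ times the labeling cost of the step. Hence all such steps together cost $O(N^{-4}N'\log N)\,\Lambda$ in expectation. Dividing by $M'$ completes the proof. ∎

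**Proof of Theorem 1.4.** Start with the cover of Lemma 4.2, and let $C_0$ be a large constant. While $N\ge C_0k^6$, apply Lemma 4.3 with fresh randomness and $\eta=1/(k\ln N)$.

As long as $N/M\le k+\frac12$, we have $N'=O(k^3\ln^3N)\le N^{2/3}$. So $\ln N$ decreases geometrically, and over all rounds
$$\sum\eta\le\frac3{k\ln C_0},\qquad\sum\frac1N=O(1).$$
By induction, the ratio $N/M$ never exceeds $(k+\frac14)\,e^{6/(k\ln C_0)}\le k+\frac12$. The expected cost grows by a constant factor in total.

In each round we shortcut the trajectories so that every particle moves at most once per request. The running time is then polynomial. ∎

## 5 Reduction from Integral $k$-Server to Fractional $k$-Server

It remains to split a cover into integral algorithms. We do this by coloring its particles with $M$ colors. A set of particles is *balanced* if the counts of any two colors in it differ by at most one.

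**Lemma 5.1.** *Given the labels of Theorem 1.3, one can keep all clusters balanced online by swapping colors. Viewed as moving configurations, the color classes pay in total at most $\Lambda$ plus $16$ times the labeling cost.*

**Proof.** Initially, list the particles so that every cluster is an interval, and color them cyclically.

In each step, update the labels one particle at a time, beginning with the particle that moved. By property 2, a level-$i$ cluster has diameter at most $2^i$ throughout this process.

Define the *excess* of a cluster as the sum of the squares of its color counts, minus the minimum possible for its size. A cluster is balanced exactly when its excess is zero.

Suppose the highest changed label of the current particle is at level $j$. At each level $i\le j$, one cluster loses the particle and one gains it. Each of these now has excess at most $2$, and all other clusters remain balanced.

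Take an unbalanced cluster $Y$ of the highest level, say $i$. Some color $\alpha$ outnumbers some color $\beta$ in $Y$ by at least two. The parent of $Y$ is balanced, so $\beta$ outnumbers $\alpha$ in some sibling $Y'$.

Descend from $Y$ through clusters in which $\alpha$ outnumbers $\beta$, and pick a particle of color $\alpha$ at level $0$. In the same way pick a particle of color $\beta$ below $Y'$. Swap their colors.

The excess of $Y$ drops to zero, and no other excess increases. The two color classes pay at most $2\cdot2^{i+1}$ for the swap. At most two swaps are needed per level, so this particle's update costs at most $\sum_{i\le j}8\cdot2^i\le16\cdot2^j$. ∎

**Proof of Theorem 1.1.** Take the cover of Theorem 1.4. Label it using Theorem 1.3 with fresh randomness, and color it using Lemma 5.1.

Swaps preserve the size of each color class. Since $kM\le N\le(k+\frac12)M$, at least $M/2$ classes have exactly $k$ particles. At the start, $\mathrm{ALG}$ picks one of these uniformly at random, and it follows that class.

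At time $t$, a point $v$ holds at least $M\lfloor\mu_t(v)\rfloor$ particles, and they form a balanced set. So $\mathrm{ALG}$ has at least $\lfloor\mu_t(v)\rfloor$ servers at $v$. In particular it serves every request, and it starts at $\mu_0$ whenever $\mu_0$ is integral. Its expected cost is at most
$$\frac2M\cdot O(\log(N+1))\cdot\mathbb E\Lambda=O(\log(k+1))\,F.\qquad∎$$

**Proof of Theorem 1.2.** For the $k$-server problem, apply Theorem 1.1 to the algorithm of Lemma 4.1.

For the Uber problem we use the reduction of [10]. Build the tries on source–destination pairs, but require mass $1$ only at the sources. Every Uber algorithm visits the sources, so the program has value at most three times the optimal online Uber cost. After rounding, serve each ride by a round trip from its source. This adds twice the total length of the rides, and that length is a lower bound on the cost of every Uber algorithm. ∎
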